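\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Induced representations of $\GL_2(\F_q)$]{Induced modular representations of $\GL_2(\F_q)$ by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Ghate and Jana which realize mod $p$ representations of $\GL_2(\F_q)$, induced from the Borel subgroup or from the anisotropic torus, by means of twisted Dickson polynomials and twisted Serre operators. We obtain the same explicit isomorphisms. For the torus, the determinant computations of the original proof are replaced by the observation that certain polynomials in one variable have distinct degrees, all less than $q^2$. For the Borel subgroup, one argument covers the split, non-split and twisted cases, under a weaker bound on the weight.
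\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $q=p^f$ and $G=\GL_2(\F_q)$. For $r\geq 0$, let $V_r$ be the space of homogeneous polynomials of degree $r$ in $X$, $Y$ over $\F_q$. A matrix $g=\left(\begin{smallmatrix} a&b\\ c&d\end{smallmatrix}\right)\in G$ acts by $(gP)(X,Y)=P(aX+cY,bX+dY)$. Thus $(gP)(x)=P(xg)$ for a row vector $x$. We also let $G$ act on the polynomial ring $R=\F_q[X_j,Y_j : 0\leq j\leq f-1]$ by
\[
gX_j=a^{p^j}X_j+c^{p^j}Y_j,\qquad gY_j=b^{p^j}X_j+d^{p^j}Y_j,
\]
and read the indices $j$ modulo $f$. For a tuple $\vec r=(r_0,\dots,r_{f-1})$, let $V_{\vec r}\subset R$ consist of the polynomials that are homogeneous of degree $r_j$ in $X_j$, $Y_j$ for each $j$. So $V_{\vec r}=\bigotimes_j V_{r_j}^{\mathrm{Fr}^j}$. We put $|\vec r\,|=\sum_j r_jp^j$. For a representation $\sigma$ of a subgroup $H$, the space $\ind_H^G\sigma$ consists of the functions $\phi:G\to\sigma$ with $\phi(hg)=h\phi(g)$ for $h\in H$, and $G$ acts on it by right translation.

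Ghate and Jana \cite{GJ} constructed explicit isomorphisms between certain quotients of the $V_{\vec r}$ and induced representations. This note gives simpler proofs of all four theorems stated in their introduction. Each proof has two steps: we exhibit a spanning set of the expected size, and we check by looking at leading terms that its image is linearly independent. No result from the literature is used.

\subsection{Principal series}

Let $B\subset G$ be the upper triangular subgroup, and let $a$ and $d$ also denote the characters of $B$ given by the diagonal entries. The twisted Dickson polynomials of \cite{GJ} are
\[
\theta_j=X_jY_{j-1}^p-Y_jX_{j-1}^p \qquad (0\leq j\leq f-1).
\]
In a quotient of $V_{\vec r}$, angle brackets around polynomials denote the part of $V_{\vec r}$ lying in the ideal they generate.

\begin{theorem}\label{ps}
Let $0\leq m_j\leq p-1$ and $r_j\geq m_j+p(m_{j+1}+1)$ for all $j$. Let $E$ be the representation $V_{\vec r}/\langle X_0^{m_0+1},\dots,X_{f-1}^{m_{f-1}+1}\rangle$ of $B$. Then $P\mapsto(g\mapsto gP)$ induces an isomorphism
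\begin{equation}\label{ps-iso}
\frac{V_{\vec r}}{\langle\theta_0^{m_0+1},\dots,\theta_{f-1}^{m_{f-1}+1}\rangle}\simeq\ind_B^G E.
\end{equation}
Moreover:
\begin{enumerate}
\item If $p\nmid\prod_j\binom{r_j}{m_j}$, then $E\simeq V_{\vec m}\otimes d^{|\vec r\,|-|\vec m|}$.
\item If $f=1$, $m_0=1$ and $p\mid r_0$, then $E\simeq ad^{r_0-1}\oplus d^{r_0}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 1.1 and 1.3]{GJ}, where it is assumed that $r_j\geq(m_j+1)(q+1)-1$. Indeed, the two bounds agree when $f=1$, while for $f\geq2$ we have
\[
(m_j+1)(q+1)-1\geq m_j+p^2\geq m_j+p(m_{j+1}+1).
\]

The study of these quotients for $q=p$ begins with Glover \cite{Glo}. For general $q$, Bhattacharjee, Ghate, Pandey and Veerapaneni \cite{BGPV} use the theta filtration to show that they are built out of principal series, and an application to reductions of Banach spaces is given in \cite{GP}. We also use the theta filtration, and we reduce monomials by the rule $X_jY_{j-1}^p\to Y_jX_{j-1}^p$, which occurs in \cite[\S 2.2]{GJ}. There are two simplifications. First, we apply the rule until it stops, instead of using it to connect two given monomials; this removes the case analysis in \cite{GJ}. Second, we induce from $E$, so that equivariance needs no computation.

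\subsection{Cuspidal case}

Let $2\leq r\leq p-1$, so that $p$ is odd. In the cuspidal case all representations are taken over $k=\F_{q^2}$. Fix $\alpha\in k\setminus\F_q$ with $\alpha^2\in\F_q$. The anisotropic torus $T\subset G$ consists of the non-zero matrices $\left(\begin{smallmatrix} x&y\alpha^2\\ y&x\end{smallmatrix}\right)$, and the character $\omega_{2f}$ sends such a matrix to $x+y\alpha$. Let
\[
D=X^q\frac{\partial}{\partial X}+Y^q\frac{\partial}{\partial Y}
\]
be Serre's operator. For $v=(v_1,v_2)\in k^2$, put $\bar v=(v_1^q,v_2^q)$ and $\nabla_v=v_1\frac{\partial}{\partial X}+v_2\frac{\partial}{\partial Y}$. For $P\in V_{r+q-1}$ and $Q\in V_{q-1}$, define a function on $G$ by
\begin{equation}\label{psi}
\psi_{P\otimes Q}(g)=\Big((\nabla_v^{r-2}P)(\bar v)-(\nabla_v^{r-2}P)(v)\Big)\,Q(\bar v),\qquad v=(a+c\alpha,\,b+d\alpha).
\end{equation}

\begin{theorem}\label{cuspidal}
Let $2\leq r\leq p-1$. The map $\psi:P\otimes Q\mapsto\psi_{P\otimes Q}$ induces an isomorphism
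\[
\frac{V_{r+q-1}}{D(V_r)}\otimes V_{q-1}\simeq\ind_T^G\,\omega_{2f}^r.
\]
\end{theorem}

For $q=p$ this is \cite[Theorem 1.5]{GJ}, and formula \eqref{psi} was found there. The twisted version involves the operators
\begin{align*}
D_0&=X_0^pX_1^{p-1}\cdots X_{f-1}^{p-1}\frac{\partial}{\partial X_0}+Y_0^pY_1^{p-1}\cdots Y_{f-1}^{p-1}\frac{\partial}{\partial Y_0},\\
D_j&=X_0^pX_1^{p-1}\cdots X_{j-1}^{p-1}\frac{\partial}{\partial X_j}+Y_0^pY_1^{p-1}\cdots Y_{j-1}^{p-1}\frac{\partial}{\partial Y_j}\qquad(1\leq j\leq f-1).
\end{align*}
Let $W=V_{(r+p-1,\,p-1,\dots,p-1)}$, and let $\langle D_0,\dots,D_{f-1}\rangle\subset W$ be the sum of the images of
\[
D_0:V_{(r,0,\dots,0)}\to W\qquad\text{and}\qquad D_j:V_{(r-1,0,\dots,0,p,p-1,\dots,p-1)}\to W\quad(j\geq 1),
\]
where the entry $p$ is in position $j$. Let $\mu$ be the substitution $X_j\mapsto X^{p^j}$, $Y_j\mapsto Y^{p^j}$ for $0\leq j\leq f-1$.

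\begin{theorem}\label{cuspidal-twisted}
Let $2\leq r\leq p-1$. The subspace $\langle D_0,\dots,D_{f-1}\rangle$ is $G$-stable, and $\psi\circ(\mu\otimes\mu)$ induces an isomorphism
\[
\frac{W}{\langle D_0,\dots,D_{f-1}\rangle}\otimes V_{(p-1,\dots,p-1)}\simeq\ind_T^G\,\omega_{2f}^r.
\]
\end{theorem}

This is \cite[Theorem 1.6]{GJ}, with the same map (Remark~\ref{same-cuspidal}).

Reduzzi \cite{Red} used crystalline cohomology to identify $V_{r+q-1}/D(V_r)$, for $r\neq(q+1)/2$, with the reduction of a cuspidal representation. This gives the isomorphism in Theorem~\ref{cuspidal} abstractly, but gives no formula for it. Ghate and Jana prove that their formula defines an isomorphism by expanding it in a basis of the induced space. That leads to $q-1$ linear systems of size $q\times q$, of three different shapes, whose determinants have to be evaluated. This is the longest part of their argument.

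We instead evaluate \eqref{psi} at $v=(1,w^q)$. For suitable monomials $P$ and $Q$, indexed by $1\leq i\leq q-1$ and $0\leq l\leq q-1$, the result is a polynomial in $w$ of degree exactly $qi+l$ which vanishes on $\F_q$. For instance, if $r=2$, it is $(w^i-w^{qi})w^l$. The degrees are distinct and less than $q^2$, so these polynomials are linearly independent as functions on $\F_{q^2}\setminus\F_q$. This is all that is needed.

The substitution $\mu$ is the one familiar from Steinberg's tensor product theorem. Similar counts of exponents by their digits are used to compute tensor products with the Steinberg representation in \cite[(5.3)]{Glo} and \cite[\S 2]{BGPV}.

\section{Principal series case}

We write $X^{\vec i}=\prod_jX_j^{i_j}$, and similarly $Y^{\vec i}$ and $\theta^{\vec i}$. Inequalities between tuples are meant componentwise. For $P\in R$ and $c,d\in\F_q$, we put
\[
P[c,d]=P(c,d;\,c^p,d^p;\,\dots;\,c^{p^{f-1}},d^{p^{f-1}}).
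\]

\subsection{The general case}

Suppose that $s_j\geq p$ for all $j$. Let $U_{\vec s}\subset V_{\vec s}$ be the span of the $q+1$ monomials
\[
X^{\vec s-\vec i}\,Y^{\vec i}\quad(0\leq i_j\leq p-1\text{ for all }j)\qquad\text{and}\qquad Y^{\vec s}.
\]

\begin{lemma}\label{normal}
Suppose that $s_j\geq p$ for all $j$.
\begin{enumerate}
\item We have $V_{\vec s}=U_{\vec s}+\langle\theta_0,\dots,\theta_{f-1}\rangle$.
\item If $P\in U_{\vec s}$ and $P[c,d]=0$ for all $(c,d)\neq(0,0)$, then $P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a monomial has a factor $X_jY_{j-1}^p$, replace that factor by $Y_jX_{j-1}^p$. This does not change the monomial modulo $\theta_j$, and it lowers the total degree in the $Y$'s. So after finitely many steps we reach a monomial $X^{\vec s-\vec i}\,Y^{\vec i}$ such that, for all $j$,
\[
i_{j-1}\geq p\implies i_j=s_j.
\]
Either all $i_j$ are less than $p$, or, since every $s_j\geq p$, the implication propagates around $\mathbb Z/f\mathbb Z$ and gives $\vec i=\vec s$. In both cases the monomial lies in $U_{\vec s}$.

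(2) Evaluation at $(0,1)$ shows that $Y^{\vec s}$ does not occur in $P$. The other $q$ monomials take the values $1,d,\dots,d^{q-1}$ at $(1,d)$, and these are linearly independent functions of $d\in\F_q$.
\end{proof}

We now prove the first assertion of Theorem~\ref{ps}.

\begin{proof}[Proof of \eqref{ps-iso}]
Let $I$ and $J$ be the ideals of $R$ generated by the $\theta_j^{m_j+1}$ and by the $X_j^{m_j+1}$, respectively.

\medskip\noindent\textbf{Linearity:} The ideal $J$ is $B$-stable, since $B$ multiplies each $X_j$ by a scalar. So $\Psi(P)(g)=gP\bmod J$ defines a $G$-linear map $\Psi:V_{\vec r}\to\ind_B^GE$. We have
\begin{equation}\label{theta}
g\theta_j=\det(g)^{p^j}\theta_j\qquad\text{and}\qquad\theta_j\equiv X_jY_{j-1}^p\pmod J.
\end{equation}
The first formula follows by expanding a $2\times2$ determinant, and the second holds because $m_{j-1}+1\leq p$. Hence $I$ is $G$-stable and contained in $J$, and $\Psi$ vanishes on $I\cap V_{\vec r}$.

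\medskip\noindent\textbf{Spanning:} For $\vec 0\leq\vec n\leq\vec m$, let $\vec s(\vec n)$ be the tuple with entries $r_j-n_j-pn_{j+1}$. These entries are at least $p$ by hypothesis, and $\theta^{\vec n}V_{\vec s(\vec n)}\subset V_{\vec r}$. Consider the map
\[
\Sigma:\bigoplus_{\vec 0\leq\vec n\leq\vec m}U_{\vec s(\vec n)}\longrightarrow V_{\vec r}/(I\cap V_{\vec r}),\qquad(P_{\vec n})\mapsto\sum_{\vec n}\theta^{\vec n}P_{\vec n}.
\]
By Lemma~\ref{normal} (1), an element of $\theta^{\vec n}V_{\vec s(\vec n)}$ is the sum of an element of $\theta^{\vec n}U_{\vec s(\vec n)}$ and of multiples of the $\theta_j\theta^{\vec n}$. A multiple of $\theta_j\theta^{\vec n}$ lies in $I$ if $n_j=m_j$. By descending induction on $\sum_jn_j$, the image of $\Sigma$ therefore contains the class of every element of $\theta^{\vec n}V_{\vec s(\vec n)}$. Taking $\vec n=\vec0$, we see that $\Sigma$ is surjective.

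\medskip\noindent\textbf{Independence:} Let $P=\sum\theta^{\vec n}P_{\vec n}$, where the $P_{\vec n}\in U_{\vec s(\vec n)}$ are not all zero. Choose $\vec n$ minimal with $P_{\vec n}\neq0$. The space $E$ has the basis $X^{\vec i}\,Y^{\vec r-\vec i}$, $\vec0\leq\vec i\leq\vec m$. By \eqref{theta} and the minimality of $\vec n$, only the term $\theta^{\vec n}P_{\vec n}$ contributes to the coefficient of $X^{\vec n}Y^{\vec r-\vec n}$ in $gP\bmod J$. This coefficient is $\det(g)^{|\vec n|}$ times the coefficient of $Y^{\vec s(\vec n)}$ in $gP_{\vec n}$, that is,
\[
\det(g)^{|\vec n|}\,P_{\vec n}[c,d].
\]
By Lemma~\ref{normal} (2), it is non-zero for some $g$. Thus $\Psi\circ\Sigma$ is injective.

\medskip\noindent\textbf{Isomorphism:} The source and target of $\Psi\circ\Sigma$ both have dimension $(q+1)\prod_j(m_j+1)$, so $\Psi\circ\Sigma$ is bijective. As $\Sigma$ is surjective, $\Psi$ induces the isomorphism \eqref{ps-iso}.
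\end{proof}

\subsection{The non-split and split cases}

It remains to identify $E$.

\begin{proof}[Proof of Theorem~\ref{ps} (1) and (2)]
(1) Let $\delta(P)$ be the coefficient of $\prod_j\tau_j^{r_j-m_j}$ in the polynomial obtained from $P\in V_{\vec r}$ by the substitutions $Y_j\mapsto Y_j+\tau_j$. If $g\in B$, then $gX_j$ does not involve $Y_j$, and the substitution adds $d^{p^j}\tau_j$ to $gY_j$. Hence $\delta(gP)=d^{|\vec r\,|-|\vec m|}\,g\delta(P)$, so $\delta$ is a $B$-linear map $V_{\vec r}\to V_{\vec m}\otimes d^{|\vec r\,|-|\vec m|}$. It kills $X^{\vec n}Y^{\vec r-\vec n}$ unless $\vec n\leq\vec m$, and in that case
\[
\delta(X^{\vec n}Y^{\vec r-\vec n})=\prod_j\binom{r_j-n_j}{m_j-n_j}\,X^{\vec n}Y^{\vec m-\vec n}.
\]
The coefficient is non-zero, because
\[
\binom{r_j}{n_j}\binom{r_j-n_j}{m_j-n_j}=\binom{r_j}{m_j}\binom{m_j}{n_j}
\]
is prime to $p$. So $\delta$ induces an isomorphism on $E$.

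(2) Drop the index $0$. The space $E$ has the basis $XY^{r-1}$, $Y^r$. An element of $B$ multiplies the first vector by $ad^{r-1}$. It sends the second to $d^rY^r+rbd^{r-1}XY^{r-1}$, which is $d^rY^r$ when $p\mid r$.
\end{proof}

\begin{remark}
Let $\nabla_j=a^{p^j}\frac{\partial}{\partial X_j}+b^{p^j}\frac{\partial}{\partial Y_j}$. By Taylor's formula, for $\vec n\leq\vec m$ the coefficient of $X^{\vec n}Y^{\vec r-\vec n}$ in $gP$ is $\big(\prod_j\nabla_j^{n_j}/n_j!\big)(P)[c,d]$. So in case (1), after division by $\prod_j\binom{r_j}{m_j}$, our isomorphism sends $P$ to the function
\[
g\mapsto\sum_{\vec0\leq\vec n\leq\vec m}\Bigg(\prod_j\frac{\binom{m_j}{n_j}\,\nabla_j^{n_j}}{r_j(r_j-1)\cdots(r_j-n_j+1)}\Bigg)(P)[c,d]\cdot X^{\vec n}Y^{\vec m-\vec n}.
\]
In case (2) it sends $P$ to $g\mapsto((\nabla_0P)(c,d),\,P(c,d))$. These are the maps of \cite[\S 2]{GJ}.
\end{remark}

\section{Cuspidal case}

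Throughout this section $2\leq r\leq p-1$ and $n=r+q-1$. We write $e_i=X^{n-i}Y^i\in V_n$ for $0\leq i\leq n$.

\subsection{The untwisted case}

For a vector $x$ with entries in any $k$-algebra, let $x^{(q)}$ be the vector of $q$-th powers of its entries. Then
\begin{equation}\label{D}
(DP)(x)=(\nabla_{x^{(q)}}P)(x).
\end{equation}
Since $(xg)^{(q)}=x^{(q)}g$ for $g\in G$, the chain rule shows that $D$ is $G$-linear.

Let $[s^e]$ denote the coefficient of $s^e$ in a polynomial in $s$. For $P\in V_n$ and $u,v\in k^2$, put
\[
L_P(u,v)=[s^{r-2}]\,P(su+v)-(r-1)P(u).
\]

\begin{lemma}\label{L}
The expression $L$ has the following properties.
\begin{enumerate}
\item We have $L_P(u,u)=0$ and $(r-2)!\,L_P(u,v)=(\nabla_u^{r-2}P)(v)-(\nabla_u^{r-2}P)(u)$.
\item If $P\in V_r$ and $v\in k^2$, then $L_{DP}(v,\bar v)=0$.
\item For $1\leq i\leq q-1$, the polynomial $F_i(z,w)=L_{e_i}((1,z),(1,w))$ is homogeneous of degree $i$, and its coefficient of $z^i$ is $-\min(i,r-1)$, which is non-zero in $k$.
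\end{enumerate}
\end{lemma}

\begin{proof}
Since $r-2<q$, we may compute modulo $s^q$. In particular we may replace $(1+s)^q$ by $1$.

(1) We have $P(su+u)=(1+s)^nP(u)\equiv(1+s)^{r-1}P(u)$, whose coefficient of $s^{r-2}$ is $(r-1)P(u)$. So $L_P(u,u)=0$. The second formula follows from this and Taylor's formula $(r-2)!\,[s^{r-2}]P(su+v)=(\nabla_u^{r-2}P)(v)$.

(2) We have $(sv+\bar v)^{(q)}=s^q\bar v+v\equiv v$. So \eqref{D} gives
\[
(DP)(sv+\bar v)\equiv(\nabla_vP)(sv+\bar v)=\frac{d}{ds}P(sv+\bar v).
\]
As $P$ is homogeneous of degree $r$, we have $[s^{r-1}]P(sv+\bar v)=(\nabla_{\bar v}P)(v)=(DP)(v)$. Therefore $[s^{r-2}](DP)(sv+\bar v)=(r-1)(DP)(v)$, as required.

(3) By definition,
\[
F_i(z,w)=[s^{r-2}]\,(1+s)^{n-i}(sz+w)^i-(r-1)z^i.
\]
This is homogeneous of degree $i$, and its coefficient of $z^i$ is $[s^{r-2}]\,s^i(1+s)^{n-i}-(r-1)$. If $i\geq r-1$, the first term is $0$. If $i\leq r-2$, the first term is $[s^{r-2-i}](1+s)^{r-1-i}=r-1-i$.
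\end{proof}

\begin{proof}[Proof of Theorem~\ref{cuspidal}]
Let $\Omega\subset k^2$ be the set of vectors whose two entries are linearly independent over $\F_q$. The map $g\mapsto(1,\alpha)g=(a+c\alpha,b+d\alpha)$ is a bijection $G\to\Omega$, and $(1,\alpha)t=\omega_{2f}(t)(1,\alpha)$ for $t\in T$. So $\ind_T^G\,\omega_{2f}^r$ is the space of functions $\phi:\Omega\to k$ such that $\phi(\lambda v)=\lambda^r\phi(v)$ for $\lambda\in k^\times$, with action $(g\phi)(v)=\phi(vg)$. It has dimension $[G:T]=q(q-1)$. By Lemma~\ref{L} (1), after dividing $\psi$ by the unit $(r-2)!$, we have
\[
\psi_{P\otimes Q}(v)=L_P(v,\bar v)\,Q(\bar v).
\]

\medskip\noindent\textbf{Linearity:} Replace $v$ by $\lambda v$, and hence $\bar v$ by $\lambda^q\bar v$. The two terms of $L_P(v,\bar v)$ are multiplied by $\lambda^{r-2+q(q+1)}$ and $\lambda^n$, which are equal since $\lambda^{q^2}=\lambda$. The factor $Q(\bar v)$ is multiplied by $\lambda^{q(q-1)}=\lambda^{1-q}$. So $\psi_{P\otimes Q}$ is multiplied by $\lambda^r$, and it lies in the induced space. The map $\psi$ is $G$-linear because $L_{gP}(u,v)=L_P(ug,vg)$ and $\overline{vg}=\bar vg$. It vanishes on $D(V_r)\otimes V_{q-1}$ by Lemma~\ref{L} (2).

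\medskip\noindent\textbf{Spanning:} For $0\leq i\leq r$ we have
\[
D(X^{r-i}Y^i)=(r-i)e_i+i\,e_{i+q-1}.
\]
Since $r<p$, these relations show that, modulo $D(V_r)$, the vector $e_0$ is zero and $e_{i+q-1}$ is a multiple of $e_i$ for $1\leq i\leq r$. Hence $V_n/D(V_r)\otimes V_{q-1}$ is spanned by the $q(q-1)$ tensors
\begin{equation}\label{tensors}
e_i\otimes X^{q-1-l}Y^l\qquad(1\leq i\leq q-1,\quad0\leq l\leq q-1).
\end{equation}

\medskip\noindent\textbf{Independence:} Let $w\in k\setminus\F_q$. Then $v=(1,w^q)$ lies in $\Omega$, and $\bar v=(1,w)$. The image of the tensor \eqref{tensors} takes the value $H_{i,l}(w)$ at $v$, where
\[
H_{i,l}(Z)=F_i(Z^q,Z)\,Z^l\in k[Z].
\]
By Lemma~\ref{L} (3), the polynomial $H_{i,l}$ has degree exactly $qi+l$. These degrees are distinct and less than $q^2$. So a non-trivial linear combination of the $H_{i,l}$ is a non-zero polynomial of degree less than $q^2$, and it cannot vanish on all of $k$. It does vanish on $\F_q$, since $F_i(w,w)=0$ by Lemma~\ref{L} (1). Hence it is non-zero at some $w\in k\setminus\F_q$. The images of the tensors \eqref{tensors} are therefore linearly independent.

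\medskip\noindent\textbf{Isomorphism:} The induced space has dimension $q(q-1)$, so $\psi$ carries the spanning set \eqref{tensors} to a basis. It is thus an isomorphism.
\end{proof}

\subsection{The twisted case}

The substitution $\mu$ is $G$-linear, because $(aX+cY)^{p^j}=a^{p^j}X^{p^j}+c^{p^j}Y^{p^j}$. It maps $V_{\vec s}$ to $V_{|\vec s\,|}$. In particular, it maps $W$ to $V_n$.

\begin{lemma}\label{untwist}
The map $\mu:W\to V_n$ is surjective, and $\langle D_0,\dots,D_{f-1}\rangle$ is the inverse image of $D(V_r)$.
\end{lemma}

\begin{proof}
Let $N\subset W$ be the sum of the images of $D_1,\dots,D_{f-1}$. For $j\geq1$ we have $\mu(X_0^pX_1^{p-1}\cdots X_{j-1}^{p-1})=X^{p^j}=\mu(X_j)$, and likewise for $Y$. An element $P$ of the domain of $D_j$ has degree $p$ in $X_j$, $Y_j$. So Euler's identity gives
\[
\mu(D_jP)=\mu\Big(X_j\frac{\partial P}{\partial X_j}+Y_j\frac{\partial P}{\partial Y_j}\Big)=p\,\mu(P)=0.
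\]
Thus $\mu(N)=0$.

Let $M(\vec i\,)$ be the monomial in $W$ with $Y$-exponents $\vec i$, so that $\mu(M(\vec i\,))=e_{|\vec i\,|}$. Call it \emph{reduced} if $i_0\leq p-1$ or if $i_1=\dots=i_{f-1}=p-1$. The reduced monomials with $i_0\leq p-1$ map bijectively to $e_0,\dots,e_{q-1}$, and the other reduced monomials map bijectively to $e_q,\dots,e_n$.

Suppose $M(\vec i\,)$ is not reduced. Then $i_0\geq p$, and there is a least $j\geq1$ with $i_j\leq p-2$. Carrying a digit, put
\[
\vec i\,'=(i_0-p,\,0,\dots,0,\,i_j+1,\,i_{j+1},\dots,i_{f-1}).
\]
The monomial $M(\vec i\,')$ is reduced, since $i_0-p\leq r-1$. Applying $D_j$ to the monomial in its domain with $Y$-exponents $\vec i\,'$, we get
\[
(p-1-i_j)M(\vec i\,')+(i_j+1)M(\vec i\,)=(i_j+1)\big(M(\vec i\,)-M(\vec i\,')\big).
\]
As $i_j+1$ is a unit, $M(\vec i\,)\equiv M(\vec i\,')$ modulo $N$. So the reduced monomials span $W/N$, and $\mu$ induces an isomorphism $W/N\simeq V_n$.

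Finally, $\mu$ identifies the domain of $D_0$ with $V_r$, and on this domain $\mu\circ D_0=D\circ\mu$, because $\mu(X_0^pX_1^{p-1}\cdots X_{f-1}^{p-1})=X^q$ and likewise for $Y$. So the image of $D_0$ maps onto $D(V_r)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cuspidal-twisted}]
By Lemma~\ref{untwist}, the subspace $\langle D_0,\dots,D_{f-1}\rangle$ is $G$-stable, and $\mu$ induces an isomorphism
\[
W/\langle D_0,\dots,D_{f-1}\rangle\simeq V_n/D(V_r).
\]
By the uniqueness of base $p$ expansions, $\mu$ also gives an isomorphism $V_{(p-1,\dots,p-1)}\simeq V_{q-1}$. Now apply Theorem~\ref{cuspidal}.
\end{proof}

\begin{remark}\label{same-cuspidal}
Let $P=\prod_jP_j(X_j,Y_j)\in W$ and $Q=\prod_jQ_j(X_j,Y_j)\in V_{(p-1,\dots,p-1)}$. The derivation $\nabla_v$ kills polynomials in $X^p$, $Y^p$. So the isomorphism of Theorem~\ref{cuspidal-twisted} sends $P\otimes Q$ to the function whose value at $g$ is
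\[
\Bigg((\nabla_v^{r-2}P_0)(\bar v)\prod_{j=1}^{f-1}P_j(\bar v^{(p^j)})-(\nabla_v^{r-2}P_0)(v)\prod_{j=1}^{f-1}P_j(v^{(p^j)})\Bigg)\prod_{j=0}^{f-1}Q_j(\bar v^{(p^j)}),
\]
where $v=(a+c\alpha,b+d\alpha)$ and $x^{(p^j)}$ denotes the vector of $p^j$-th powers of the entries of $x$. This is the map of \cite[\S 4.2]{GJ}.
\end{remark}

\end{document}
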